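\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Strong Feller lifts of BV-curves in 1-Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abedi, Li and Schultz showed that a BV-curve in the 1-Wasserstein space over a complete separable metric space is the flow of marginals of a random BV-curve with the same mean variation measure. We prove that, at the price of a factor $1+\varepsilon$ in the variation measure, the random curve can be chosen to be a strong Markov process whose transition probabilities are continuous in total variation over every time interval on which the marginals move. The marginals are kept exactly and no further hypothesis is needed. The factor cannot be removed, even over the real line, and the original theorem is recovered as $\varepsilon\to0$. We also find the optimal factor, $1+4\alpha/(2-4^\alpha)$, for propagating the $\alpha$-H\"older bound of a Hilbert-valued observable when $\alpha<1/2$. For $1/2\le\alpha<1$ no finite factor suffices.
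\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a complete separable metric space, let $I=[0,1]$, and let $\PP(X)$ be the set of Borel probability measures on $X$ with the possibly infinite distance $W_1$. For $p>1$, Lisini \cite{Lis} represented every curve of finite $p$-energy in the $p$-Wasserstein space by a random absolutely continuous curve with the same mean energy. For $p=1$ the paths must be allowed to jump. Abedi, Li and Schultz \cite[Theorem 3.3]{ALS} proved that for every c\`adl\`ag BV-curve $(\mu_t)$ of measures with finite first moment there is a probability measure $\pi$ on the Skorokhod space $D(I:X)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\pi$-almost every path $\gamma$ has bounded variation;
\item $\pi$ is a \emph{lift} of $(\mu_t)$, that is, $\gamma_t$ has law $\mu_t$ for every $t\in I$;
\item $\pi$ is \emph{optimal}, that is, the variation measures satisfy $\int|D\gamma|\dd\pi=|D\mu|$.
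\end{enumerate}
They removed the moment assumption in \cite{ALS2}. That paper and the work of Almi, Rossi and Savar\'e \cite{ARS} also relate such lifts to continuity equations with singular flux.

These results do not say whether the motion of a particle is governed by its current position, or whether it depends continuously on that position. Boubel and Juillet \cite{BJ} constructed optimal Markov lifts for $p=2$ and $X=\R$, and asked about Markov and strong Markov lifts in general spaces. For Fokker--Planck equations on $\R^n$, Beznea, C\^impean and R\"ockner \cite{BCR} obtain strong Markov representations under regularity and uniqueness assumptions. For martingales in $\R^n$, Pammer, Robinson and Schachermayer \cite{PRS} obtain them after regularizing the marginals. We show that for $p=1$ the strong Markov property, and even the strong Feller property, can be had for every BV-curve in every space, without changing the marginals.

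\medskip
\noindent\textbf{Main result.}
Let $(\mu_t)\in\BV(I:\PP(X))$ and $\varepsilon>0$. Theorem \ref{thm:main} provides a measure $\pi$ satisfying (i) and (ii), and a transition function $(P_{s,t})$ on $X$, such that
\begin{enumerate}
\item[(iii$'$)] $|D\mu|\le\int|D\gamma|\dd\pi\le(1+\varepsilon)|D\mu|$ as measures on $I$;
\item[(iv)] $\pi$ is strong Markov for the right-continuous filtration, with transition function $(P_{s,t})$;
\item[(v)] $x\mapsto P_{s,t}(x,\cdot)$ is continuous in total variation whenever $|D\mu|((s,t])>0$.
\end{enumerate}
When $|D\mu|((s,t])=0$, (iii$'$) forces the particles to rest, and $P_{s,t}$ is the identity. The theorem also has a quantitative part. Put
\begin{equation}\label{eq:Calpha}
C_\alpha\coloneqq1+\frac{4\alpha}{2-4^\alpha},\qquad 0<\alpha<\tfrac12 .
\end{equation}
Suppose that $1+\varepsilon>C_\alpha$ and that $F$ is a bounded Hilbert-valued map with $\alpha$-H\"older constant less than one. Then the lift can be chosen so that, for every $s$, the map $P_{s,1}F$ has $\alpha$-H\"older constant at most one on the support of $\mu_s$. Both $C_\alpha$ and the threshold $1/2$ are optimal (Proposition \ref{prop:sharp}).

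As in \cite{Lis,ALS}, we begin by composing optimal couplings along dyadic partitions. We then insert two kinds of measure-preserving jumps. The first kind resamples the position locally. The second kind restores a H\"older bound for a single Hilbert-valued function that records the future of the process. The main new estimate, Theorem \ref{thm:corr}, bounds the cost of these corrections by $C_\alpha-1$ times the cost of the motion that made them necessary. The use of equicontinuous kernels to carry the Markov property to a limit goes back to Kellerer \cite{Kel}; see also \cite{BHS}. The exponent $1/2$ is the one familiar from Minty's extension theorem for Hilbert-valued H\"older maps \cite{Min}.

\medskip
\noindent\textbf{A motivating example.}
Neither (iv) nor (v) is compatible with $\varepsilon=0$ in general.

\begin{example}\label{ex:branch}
Let $\mu_t\in\PP(\R)$ be the law of $\sigma(R+t)$, where $\sigma$ is a fair sign and $R$ is independent of $\sigma$ with law $\frac12\delta_0+\frac12\mathcal L^1|_{[0,1]}$. Testing with $|x|$ gives $W_1(\mu_s,\mu_t)=|t-s|$. Under an optimal lift, $|D\gamma|(I)$ and $|\gamma_1|-|\gamma_0|$ both have mean one, so they agree almost surely. Hence a path keeps its sign once it has left the origin.

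Let $f(x)=\max(-1,\min(1,x))$. Almost surely $f(\gamma_1)=\lim_n\sgn\gamma_{1/n}\in\{\pm1\}$, so this variable is known immediately after time $0$. On the other hand, the symmetry of the marginals gives
\[
\E[f(\gamma_1)\mid\gamma_0]=\sgn\gamma_0,\qquad\text{where }\sgn0=0.
\]
The right-hand side vanishes with probability $1/2$, so (iv) fails. It has no continuous version, so (v) fails, even for narrow convergence in place of total variation.

The remedy is already visible for the curve $\frac12(\delta_{-t}+\delta_t)$. Let the particle change sign at rate $\varepsilon/(2t)$. This costs $\varepsilon$ per unit time, and the correlation between the signs at times $s<t$ becomes $(s/t)^\varepsilon$. The initial choice of a branch is thereby forgotten.
\end{example}

\noindent\textbf{Applications.}
Letting $\varepsilon\to0$, we recover (i)--(iii) and express $|D\mu|$ as an infimum over strong Feller processes. On spaces of finite box dimension, we improve (v) to H\"older continuity in total variation, with an exponent of the optimal order $\varepsilon$.

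\medskip
\noindent\textbf{Organisation of the paper.}
Section \ref{sec:prel} contains the definitions and three auxiliary lemmas. Section \ref{sec:main} contains the correction estimate, the main theorem and its sharpness. The applications are in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Summary of main notation}
We fix a point $x_0\in X$ and write $\DD$ for the dyadic rationals in $I$. Hilbert spaces are real and separable. The $\alpha$-H\"older constant of a map $F$ is $[F]_\alpha$. The total variation norm of a signed measure is $\|\nu\|=\sup_{|f|\le1}\int f\dd\nu$.

For an extended metric space $Y$, $\BV(I:Y)$ is the set of c\`adl\`ag curves $u$ of finite pointwise variation. The variation measure is determined by $|Du|(\{0\})=0$ and $|Du|((s,t])=\mathrm{Var}(u;[s,t])$; in particular, a jump at time $1$ is counted. The Borel $\sigma$-algebra of $D(I:X)$ is generated by the evaluation maps \cite[Section 2.3]{ALS}.

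Given $(\mu_t)\in\BV(I:\PP(X))$, we put
\[
\Delta(s,t)\coloneqq|D\mu|((s,t]),\qquad V\coloneqq|D\mu|(I),\qquad X_t\coloneqq\operatorname{supp}\mu_t .
\]
The curve is c\`adl\`ag for the narrow topology. Thus $\{\mu_t:t\in I\}$ is tight, and if $s_n\downarrow s$, then every point of $X_s$ is a limit of points of $X_{s_n}$. We call a lift $\pi$ \emph{$C$-optimal} if it is concentrated on $\BV(I:X)$ and
\[
|D\mu|\le\int|D\gamma|\dd\pi(\gamma)\le C\,|D\mu| .
\]

Unless stated otherwise, a kernel is a Borel probability kernel on $X$. It acts on functions by $Kf(x)=\int f(y)K(x,\mathrm dy)$ and on measures by $\mu\mapsto\mu K$. Its mean displacement and its cost are
\[
L_K(x)\coloneqq\int d(x,y)K(x,\mathrm dy),\qquad c(\mu,K)\coloneqq\int L_K\dd\mu .
\]
The triangle inequality gives $c(\mu,KK')\le c(\mu,K)+c(\mu K,K')$.

\subsection{Markov lifts}
We use the right-continuous filtration $\F_t\coloneqq\bigcap_{r>t}\sigma(\gamma_u:u\in I,\ u\le r)$. A \emph{transition function} is a family of kernels $(P_{s,t})_{0\le s\le t\le1}$, jointly Borel in $(s,t,x)$, such that $P_{s,s}=\Id$ and $P_{s,r}P_{r,t}=P_{s,t}$ everywhere on $X$.

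\begin{definition}
A lift is \emph{strong Markov} with transition function $(P_{s,t})$ if
\begin{equation}\label{eq:SM}
\E[f(\gamma_\sigma)\mid\F_\tau]=P_{\tau,\sigma}f(\gamma_\tau)
\end{equation}
for every bounded Borel $f$, every $I$-valued stopping time $\tau$ and every $\F_\tau$-measurable time $\sigma$ with $\tau\le\sigma\le1$. It is a \emph{strong Feller lift} if, in addition, $P_{s,t}=\Id$ when $\Delta(s,t)=0$, and $x\mapsto P_{s,t}(x,\cdot)$ is continuous on $X$ in total variation when $\Delta(s,t)>0$.
\end{definition}

\subsection{Further auxiliary results}
In this subsection $(\mu_t)\in\BV(I:\PP(X))$ is fixed.

\begin{lemma}\label{lem:limit}
Let $\pi_n\in\PP(X^{\DD})$. Suppose that for each $t\in\DD$ the coordinate $\xi_t$ has law $\mu_t$ under $\pi_n$ for all large $n$, and that
\[
\limsup_n\int d(\xi_s,\xi_t)\dd\pi_n\le C\Delta(s,t)\qquad\text{for }s<t\text{ in }\DD.
\]
Then a subsequence converges narrowly to the law of $(\gamma_t)_{t\in\DD}$ under a $C$-optimal lift.
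\end{lemma}

\begin{proof}
The sequence is tight, since each coordinate is. Under a limit point, $\xi_t$ has law $\mu_t$ and $\E\,d(\xi_s,\xi_t)\le C\Delta(s,t)$. By monotone convergence, the variation of $\xi$ over $\DD$ has mean at most $CV$. Thus $\gamma_1\coloneqq\xi_1$ and $\gamma_t\coloneqq\lim_{r\to t,\,r>t,\,r\in\DD}\xi_r$ almost surely define an element of $\BV(I:X)$. Fatou's lemma gives $\gamma_t=\xi_t$ almost surely for $t\in\DD$. By right-continuity, $\gamma_t$ has law $\mu_t$ for all $t$, and
\[
W_1(\mu_s,\mu_t)\le\E\,d(\gamma_s,\gamma_t)\le C\Delta(s,t)\qquad\text{for all }s<t.
\]
Summing over nested partitions of $[s,t]$ with mesh tending to zero gives $\Delta(s,t)\le\E|D\gamma|((s,t])\le C\Delta(s,t)$. These inequalities extend to Borel sets.
\end{proof}

\begin{lemma}\label{lem:support}
Under a $C$-optimal lift, almost every path satisfies $\gamma_t\in X_t$ for all $t$, and $\gamma_s=\gamma_t$ for all $s<t$ with $\Delta(s,t)=0$.
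\end{lemma}

\begin{proof}
Let $U$ belong to a countable base of $X$, and put $Z=\{t:\mu_t(U)=0\}$. Take a countable dense subset $Z'$ of $Z$ that contains the countably many points of $Z$ isolated from the right. A right-continuous path that is in $U$ at some time in $Z$ is also in $U$ at some time in $Z'$. This has probability zero, which proves the first claim.

The union of all $|D\mu|$-null intervals $(s,t]$ is a union of countably many of them. It is therefore almost surely $|D\gamma|$-null, which proves the second claim.
\end{proof}

Given a countable partition of unity $(\phi_j)$ and $\nu\in\PP(X)$, let $\nu_j$ be the normalization of $\phi_j\nu$, with $\nu_j=\nu$ if $\phi_j\nu=0$. The \emph{resampling kernel}
\[
Q^\nu(x,\cdot)\coloneqq\sum_j\phi_j(x)\,\nu_j
\]
satisfies $\nu Q^\nu=\nu$.

\begin{lemma}\label{lem:resample}
For every $\delta>0$ there is a countable partition of unity by Lipschitz functions, only finitely many of which are nonzero on any given bounded set, such that $c(\mu_t,Q^{\mu_t})\le\delta$ for all $t\in I$.
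\end{lemma}

\begin{proof}
The functions $\chi_l=(1-|d(\cdot,x_0)-l|)_+$, $l=0,1,\dots$, have bounded supports and sum to one. By tightness there are finite sets $Z_l\ni x_0$ with $\sup_t\int\chi_l\,d(\cdot,Z_l)\dd\mu_t\le2^{-l}\delta/8$. For $z\in Z_l$ put
\[
\psi_{l,z}=\bigl(d(\cdot,Z_l)+\delta/4-d(\cdot,z)\bigr)_+,\qquad
\phi_{l,z}=\frac{\chi_l\,\psi_{l,z}}{\sum_{z'\in Z_l}\psi_{l,z'}} .
\]
The denominator is at least $\delta/4$, so the $\phi_{l,z}$ form a partition of unity of the required kind. Using $d(x,y)\le d(x,z)+d(z,y)$ in the term indexed by $(l,z)$, we get
\[
c(\mu_t,Q^{\mu_t})\le2\sum_{l,z}\int\phi_{l,z}\,d(\cdot,z)\dd\mu_t
\le2\sum_l\int\chi_l\bigl(d(\cdot,Z_l)+\delta/4\bigr)\dd\mu_t\le\delta.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Strong Feller lifts of BV-curves}
Applying a kernel to a H\"older function damages the H\"older bound by an amount controlled by the mean displacement. We first show that this damage can be repaired at a proportional cost.

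\begin{theorem}[H\"older correction]\label{thm:corr}
Let $0<\alpha<1/2$, let $\mu\in\PP(X)$, and let $v$ be a bounded Borel map from $X$ to a Hilbert space $H$. Suppose that $0\le L\in L^1(\mu)$ and
\begin{equation}\label{eq:almost}
|v(x)-v(y)|\le\bigl(d(x,y)+L(x)+L(y)\bigr)^\alpha
\end{equation}
for all $x,y$ in a set of full measure. Then there is a kernel $S$ with
\[
\mu S=\mu,\qquad c(\mu,S)\le(C_\alpha-1)\int L\dd\mu,
\]
such that $|Sv(x)-Sv(y)|\le d(x,y)^\alpha$ for all $x,y$ in a set of full measure.
\end{theorem}

\begin{proof}
\textbf{Step 1 (Finite spaces).}
Assume that $X$ is finite and that each point has mass $\mu_x>0$. Let $\mathcal S$ be the polytope of kernels preserving $\mu$. Choose $S\in\mathcal S$ minimizing $c(\mu,S)$ under the convex constraints
\[
|Sv(x)-Sv(y)|^2\le d(x,y)^{2\alpha},\qquad x\ne y .
\]
Write $w_x=Sv(x)$, and call a pair $x\neq y$ \emph{tight} if its constraint is an equality. The kernel $x\mapsto\mu$ satisfies all constraints strictly. Hence there are Lagrange multipliers $\lambda_{xy}=\lambda_{yx}\ge0$, vanishing except on tight pairs, such that $S$ minimizes
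\[
S'\mapsto c(\mu,S')+\frac14\sum_{x,y}\lambda_{xy}|S'v(x)-S'v(y)|^2
\]
over $\mathcal S$. With $\Lambda_x=\sum_y\lambda_{xy}(w_x-w_y)$, the first-order condition is
\begin{equation}\label{eq:KKT}
c(\mu,S)-c(\mu,S')\le\sum_x\langle\Lambda_x,S'v(x)-w_x\rangle,\qquad S'\in\mathcal S .
\end{equation}
We claim that, for every $x$,
\begin{equation}\label{eq:mult}
\sum_{z\ne x}\lambda_{xz}\,d(x,z)^{2\alpha-1}\le\frac{4\mu_x}{2-4^\alpha}.
\end{equation}

Consider tight pairs $\{x,y\}$ and $\{x,z\}$, possibly equal, of lengths $a\le b$. Since $|w_y-w_z|\le(a+b)^\alpha$ and $b\mapsto b^{2\alpha}-(a+b)^{2\alpha}$ is increasing,
\begin{equation}\label{eq:acute}
2\langle w_x-w_y,w_x-w_z\rangle\ge a^{2\alpha}+b^{2\alpha}-(a+b)^{2\alpha}\ge(2-4^\alpha)a^{2\alpha}>0 .
\end{equation}
If $x$ belongs to no tight pair, \eqref{eq:mult} is trivial. Otherwise let $\{x,y\}$ be a shortest tight pair containing $x$, and let $a=d(x,y)$. Let $E\in\mathcal S$ move a small mass $\theta$ from $x$ to $y$ and the same mass from $y$ to $x$, leaving everything else in place. Then $c(\mu,ES)\le c(\mu,S)+2\theta a$, and \eqref{eq:KKT} with $S'=ES$ gives
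\[
\frac{\langle\Lambda_x,w_x-w_y\rangle}{\mu_x}+\frac{\langle\Lambda_y,w_y-w_x\rangle}{\mu_y}\le2a .
\]
By \eqref{eq:acute}, the second term is nonnegative and the first numerator is at least $\frac12(2-4^\alpha)a^{2\alpha}\sum_z\lambda_{xz}$. Moreover, $d(x,z)^{2\alpha-1}\le a^{2\alpha-1}$ whenever $\lambda_{xz}>0$. This proves \eqref{eq:mult}.

Now take $S'=\Id$ in \eqref{eq:KKT}. By \eqref{eq:almost}, the concavity of $r\mapsto r^\alpha$ and \eqref{eq:mult},
\begin{align*}
c(\mu,S)&\le\frac12\sum_{x\ne y}\lambda_{xy}\,d(x,y)^\alpha\bigl(|v(x)-v(y)|-d(x,y)^\alpha\bigr)\\
&\le\frac\alpha2\sum_{x\ne y}\lambda_{xy}\,d(x,y)^{2\alpha-1}\bigl(L(x)+L(y)\bigr)
\le\frac{4\alpha}{2-4^\alpha}\int L\dd\mu .
\end{align*}

\textbf{Step 2 (General spaces).}
Independent sampling from $\mu$ gives finitely supported measures $\nu_n$, carried by the set where \eqref{eq:almost} holds, such that $\int L\dd\nu_n\to\int L\dd\mu$ and $(\mathrm{id},v)_\#\nu_n\to(\mathrm{id},v)_\#\mu$ narrowly on $X\times H$. Let $S_n$ be the kernel from Step 1 for $\nu_n$, and let $\zeta_n$ be the law of $(x,y,v(y))$ under $\nu_n(\mathrm dx)S_n(x,\mathrm dy)$.

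The laws of $x$ and of $(y,v(y))$ converge, so a subsequence of $(\zeta_n)$ converges. By the form of these two limits, its limit is the law of $(x,y,v(y))$ under $\mu(\mathrm dx)S(x,\mathrm dy)$ for a kernel $S$ with $\mu S=\mu$. The cost bound follows by lower semicontinuity.

Let $e\in H$ be a unit vector, and let $\varphi\in C_b(X^2)$ be nonnegative with bounded support. Step 1 gives
\[
\iint\varphi(x,x')\bigl(\langle e,z-z'\rangle-d(x,x')^\alpha\bigr)\dd\zeta_n(x,y,z)\dd\zeta_n(x',y',z')\le0 .
\]
Since $v$ is bounded, this passes to the limit. Thus $|Sv(x)-Sv(x')|\le d(x,x')^\alpha$ for $\mu\otimes\mu$-almost every pair. The closed condition $|z-z'|\le d(x,x')^\alpha$ then holds for any two points $(x,z)$, $(x',z')$ of the support of $(\mathrm{id},Sv)_\#\mu$. This support contains $(x,Sv(x))$ for almost every $x$, which completes the proof.
\end{proof}

\begin{theorem}[Strong Feller lifts]\label{thm:main}
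Let $(\mu_t)\in\BV(I:\PP(X))$.
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item For every $C>1$, the curve has a $C$-optimal strong Feller lift.
\item Let $0<\alpha<1/2$ and $C>C_\alpha$, and let $F$ be a bounded map from $X$ to a Hilbert space $H$ with $[F]_\alpha<1$. Then the curve has a $C$-optimal strong Feller lift such that
\begin{equation}\label{eq:holder}
|P_{s,1}F(x)-P_{s,1}F(y)|\le d(x,y)^\alpha\qquad\text{for all }s\in I\text{ and }x,y\in X_s .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $C_\alpha\to1$ as $\alpha\to0$, part (a) follows from (b) with $F=0$. We prove (b). If $V=0$, constant paths will do, so assume $V>0$.

Fix $\eta>0$ with $(1+\eta)C_\alpha\le C$. For $k\ge1$, apply Lemma \ref{lem:resample} with $\delta_k=\eta/(k(k+1))$ to obtain a partition of unity $(\phi_{kj})_j$ and resampling kernels $Q_k^\nu$. Put $\kappa=(1-[F]_\alpha^2)/V$, and choose positive square-summable weights with
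\begin{equation}\label{eq:weights}
\beta_0^2+\sum_{k,j}\beta_{kj}^2[\phi_{kj}]_\alpha^2\le\kappa .
\end{equation}
For $n\ge1$ define
\[
\rho_n\coloneqq\min\{d(\cdot,x_0),n\}^\alpha,\qquad
\Phi_n\coloneqq\bigl(\beta_0\rho_n,(\beta_{kj}\phi_{kj})_{k,j}\bigr)\colon X\to\ell^2 .
\]
The map $\Phi_n$ is bounded, and $[\Phi_n]_\alpha^2\le\kappa$.

\textbf{Step 1 (Discrete chains).}
Fix $n$, and put $N=2^n$, $t_i=i/N$ and $\Delta_i=\Delta(t_{i-1},t_i)$. If $\Delta_i>0$, let $T_i$ be the kernel of an optimal coupling of $\mu_{t_{i-1}}$ and $\mu_{t_i}$, and let
\[
R_i\coloneqq\sum_{k\ge1}p_{ik}\,Q_k^{\mu_{t_{i-1}}},\qquad p_{ik}\coloneqq e^{-(k-1)\Delta_i}-e^{-k\Delta_i}\le\Delta_i .
\]
If $\Delta_i=0$, let $R_i=T_i=\Id$. Since $\sum_k\delta_k=\eta$, in both cases
\begin{equation}\label{eq:costRT}
c(\mu_{t_{i-1}},R_iT_i)\le(1+\eta)\Delta_i .
\end{equation}

By backward induction we construct bounded Borel maps $u_i\colon X\to(\ell^2)^{N-i}\times H$ and sets $\Omega_i$ of full $\mu_{t_i}$-measure on which $u_i$ has $\alpha$-H\"older constant at most
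\[
M_i\coloneqq\bigl([F]_\alpha^2+\kappa\Delta(t_i,1)\bigr)^{1/2}\le1 .
\]
Start with $u_N=F$. Given $u_i$, put
\[
v_i\coloneqq\bigl(\sqrt{\Delta_i}\,\Phi_n,\ R_iT_iu_i\bigr),\qquad L\coloneqq L_{R_iT_i}.
\]
For $\mu_{t_{i-1}}$-almost every $x$, the measure $R_iT_i(x,\cdot)$ is carried by $\Omega_i$. For two such points, the triangle and Jensen inequalities give
\[
|R_iT_iu_i(x)-R_iT_iu_i(y)|\le M_i\bigl(d(x,y)+L(x)+L(y)\bigr)^\alpha .
\]
As $M_{i-1}^2=M_i^2+\kappa\Delta_i$, the map $v_i$ satisfies the same inequality with $M_{i-1}$ in place of $M_i$. If $\Delta_i>0$, let $S_i$ be the kernel that Theorem \ref{thm:corr} provides for $v_i/M_{i-1}$ and $\mu_{t_{i-1}}$. Otherwise let $S_i=\Id$. Then $u_{i-1}\coloneqq S_iv_i$ continues the induction.

Put $K_i\coloneqq S_iR_iT_i$. By Theorem \ref{thm:corr} and \eqref{eq:costRT},
\begin{equation}\label{eq:costK}
\mu_{t_{i-1}}K_i=\mu_{t_i},\qquad c(\mu_{t_{i-1}},K_i)\le c(\mu_{t_{i-1}},S_i)+c(\mu_{t_{i-1}},R_iT_i)\le C\Delta_i .
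\end{equation}
Write $K_{a,b}=K_{a+1}\cdots K_b$, with $K_{a,a}=\Id$, and $G_{a,i}=K_{a,i-1}S_i$ for $i>a$. Unwinding the induction gives
\[
u_a=\Bigl(\bigl(\sqrt{\Delta_i}\,G_{a,i}\Phi_n\bigr)_{a<i\le N},\ K_{a,N}F\Bigr).
\]
Hence, for $x,y\in\Omega_a$,
\begin{align}
|K_{a,N}F(x)-K_{a,N}F(y)|&\le d(x,y)^\alpha,\label{eq:discF}\\
\sum_{i>a}\Delta_i\,|G_{a,i}\Phi_n(x)-G_{a,i}\Phi_n(y)|&\le\sqrt V\,d(x,y)^\alpha,\label{eq:discPhi}
\end{align}
where the second line uses the Cauchy--Schwarz inequality.

\textbf{Step 2 (Equicontinuity in total variation).}
We first show that mass does not escape to infinity. Let $h=1+d(\cdot,x_0)$ and $U=\sum_{i>a}\Delta_iG_{a,i}\rho_n$. Choose $r_0$ such that $\mu_t(B(x_0,r_0))\ge1/2$ for all $t$. We have $G_{a,i}\rho_n\le h+L_{G_{a,i}}$, and $c(\mu_{t_a},G_{a,i})\le CV$ by \eqref{eq:costK}. Averaging over the ball shows that $U\le V(1+r_0+2CV)$ at some point of $\Omega_a\cap B(x_0,r_0)$. By \eqref{eq:discPhi}, $U$ has $\alpha$-H\"older constant at most $\sqrt V/\beta_0$ on $\Omega_a$. Therefore
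\begin{equation}\label{eq:tail}
\sum_{i>a}\Delta_i\,G_{a,i}\rho_n\le Ah\quad\text{on }\Omega_a,
\end{equation}
with $A$ independent of $n$ and $a$.

Fix integers $q,l\ge1$, and let $n\ge l$. Split $R_i=R_i'+R_i''$, where $R_i'$ consists of the terms with $k\le q$, and $R_i'=0$ if $\Delta_i=0$. The nonnegative kernel $K_i''\coloneqq S_iR_i''T_i$ has total mass $e^{-q\Delta_i}$. Telescoping gives the decomposition according to the last resampling of level at most $q$:
\begin{equation}\label{eq:last}
K_{a,b}=K''_{a+1}\cdots K''_b+\sum_{i=a+1}^bG_{a,i}\,R_i'\,T_iK''_{i+1}\cdots K''_b .
\end{equation}
Let $\mathcal J_{q,l}$ be the finite set of pairs $(k,j)$ with $k\le q$ for which $\phi_{kj}$ is not identically zero on $B(x_0,l)$. For each $k\le q$, the remaining $\phi_{kj}$ sum to at most $l^{-\alpha}\rho_n$. If $g$ is Borel and $|g|\le1$, then $R_i'g$ is a combination of the $\phi_{kj}$, $k\le q$, with coefficients bounded by $\Delta_i$. Thus there are a vector $e_i\in\ell^2$ and a function $r_i$ with
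\[
R_i'g=\Delta_i\bigl(\langle e_i,\Phi_n\rangle+r_i\bigr),\qquad
|e_i|^2\le\sum_{\mathcal J_{q,l}}\beta_{kj}^{-2},\qquad|r_i|\le ql^{-\alpha}\rho_n .
\]
Insert this in \eqref{eq:last}, and use \eqref{eq:discPhi} and \eqref{eq:tail}. For every Borel $f$ with $|f|\le1$ and all $x,y\in\Omega_a$, we obtain
\begin{equation}\label{eq:equi}
|K_{a,b}f(x)-K_{a,b}f(y)|\le\omega_{q,l}\bigl(\Delta(t_a,t_b);x,y\bigr),
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega_{q,l}(\delta;x,y)\coloneqq2e^{-q\delta}+Aql^{-\alpha}\bigl(h(x)+h(y)\bigr)
+\Bigl(V\sum_{\mathcal J_{q,l}}\beta_{kj}^{-2}\Bigr)^{1/2}d(x,y)^\alpha .
\end{equation}
This bound does not depend on $n$. For $\delta$ bounded away from zero and $x,y$ in a bounded set, it can be made arbitrarily small by choosing first $q$ large, then $l$ large, and then $d(x,y)$ small.

\textbf{Step 3 (Passage to the limit).}
Let $\pi_n$ be the law of the Markov chain with initial law $\mu_0$ and kernels $K_i$, extended to $\DD$ as a step function. By \eqref{eq:costK} and Lemma \ref{lem:limit}, a subsequence converges and yields a $C$-optimal lift $\pi$.

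Let $f\in C_b(X)$ with $|f|\le1$, and let $\Delta(s,t)>0$. We claim that there is a function $g_{s,t}\colon X_s\to[-1,1]$ such that, for all $q,l$,
\begin{equation}\label{eq:markov}
\E[f(\gamma_t)\mid\F_s]=g_{s,t}(\gamma_s),\qquad
|g_{s,t}(x)-g_{s,t}(y)|\le\omega_{q,l}(\Delta(s,t);x,y).
\end{equation}
Such a function is continuous, and hence unique.

We use the following form of the Arzel\`a--Ascoli theorem. Let $g_n\colon E_n\to[-1,1]$ be defined on sets $E_n\subset X$ such that each point of $X_s$ is a limit of points of $E_n$. Suppose that $\delta^{(n)}\to\Delta(s,t)$ and that, for each $q,l$, the increments of $g_n$ are bounded by $\omega_{q,l}(\delta^{(n)};\cdot,\cdot)$ for all large $n$. Then, along a subsequence,
\[
g_n(x_n)\to g(x)\qquad\text{whenever }E_n\ni x_n\to x\in X_s,
\]
for a function $g$ that satisfies the inequality in \eqref{eq:markov}. To see this, extract diagonally along approximating sequences for a countable dense subset of $X_s$, and use the observation following \eqref{eq:omega}.

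Suppose first that $s,t\in\DD$. For large $n$ write $s=t_a$ and $t=t_b$, and take $g_n=K_{a,b}f$ on $E_n=\Omega_a$. By \eqref{eq:equi}, a subsequence has a limit $g$ as above. In particular, $g_n\to g$ in $L^1(\mu_s)$. If $\Psi$ is a bounded continuous function of finitely many dyadic coordinates up to time $s$, then for large $n$
\[
\int\Psi\,f(\xi_t)\dd\pi_n=\int\Psi\,g_n(\xi_s)\dd\pi_n .
\]
As $\xi_s$ has law $\mu_s$, we may replace $g_n$ by the continuous function $g$ and pass to the limit. This proves \eqref{eq:markov} with $\sigma(\gamma_r:r\le s)$ in place of $\F_s$.

For arbitrary $s,t$, choose dyadic $s_n\downarrow s$ and $t_n\downarrow t$ with $s<s_n<t\le t_n$. Then $\Delta(s_n,t_n)\to\Delta(s,t)$. The functions $g_n$ on $X_{s_n}$ just obtained for $(s_n,t_n)$ satisfy
\[
\E[f(\gamma_{t_n})1_B]=\E[g_n(\gamma_{s_n})1_B],\qquad B\in\F_s .
\]
Apply the compactness statement with $E_n=X_{s_n}$. The right-continuity of the paths then gives \eqref{eq:markov}.

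The last argument now applies to any sequences $s_n\downarrow s$ and $t_n\downarrow t$, not necessarily strictly decreasing. Since the limit is unique, it shows that
\begin{equation}\label{eq:rc}
g_{s_n,t_n}(x_n)\to g_{s,t}(x)\qquad\text{whenever }X_{s_n}\ni x_n\to x\in X_s .
\end{equation}

\textbf{Step 4 (The transition function).}
Put $P_{s,t}=\Id$ if $\Delta(s,t)=0$. Otherwise start with a regular conditional law of $\gamma_t$ given $\gamma_s=x$. The total variation norm can be computed with a fixed countable subset of the unit ball of $C_b(X)$. So \eqref{eq:markov} gives, for all $q,l$,
\begin{equation}\label{eq:TV}
\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|\le\omega_{q,l}(\Delta(s,t);x,y)
\end{equation}
on a set of full $\mu_s$-measure. By completeness, there is a unique version satisfying \eqref{eq:TV} on all of $X_s$. For this version, $P_{s,t}f=g_{s,t}$. The bound \eqref{eq:discF} passes through both limits in Step 3 when $f$ is a multiple of $\langle e,F\rangle$, $e\in H$. This proves \eqref{eq:holder}, which is trivial when $\Delta(s,1)=0$.

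To extend the kernels to $X$, let $J_s(x,\cdot)=\delta_x$ for $x\in X_s$. For $x\notin X_s$, let $J_s(x,\cdot)$ be the normalization of the nonzero measure
\[
\bigl(2d(x,X_s)-d(x,\cdot)\bigr)_+\,\mu_s .
\]
The kernel $J_s$ is continuous in total variation on $X\setminus X_s$. For $z\in X_s$, the measure $J_s(x,\cdot)$ is carried by the points of $X_s$ within distance $3d(x,z)$ of $z$. Hence, when $\Delta(s,t)>0$, the kernel $J_sP_{s,t}$ is continuous in total variation on $X$. We denote it again by $P_{s,t}$.

For $\Delta(s,t)>0$ and bounded Borel $f$, we have
\[
P_{s,t}f(x)=\lim_{k\to\infty}\frac{\E[w_k(\gamma_s)f(\gamma_t)]}{\E[w_k(\gamma_s)]},\qquad
w_k=\bigl(\tfrac1k+2d(x,X_s)-d(x,\cdot)\bigr)_+ .
\]
Since $d(x,X_s)<r$ if and only if $\mu_s(B(x,r))>0$, this formula shows joint Borel measurability in $(s,t,x)$.

It remains to check that $P_{s,r}P_{r,t}=P_{s,t}$. If $\Delta(s,r)$ and $\Delta(r,t)$ are both positive, the identity holds $\mu_s$-almost everywhere by \eqref{eq:markov}. It then holds on $X_s$ by continuity, and on $X$ after applying $J_s$. If one of the two vanishes, the path is almost surely constant on the corresponding interval. The identity then follows because, for $\Delta(s,t)>0$, the kernel $P_{s,t}$ depends only on the law of $(\gamma_s,\gamma_t)$.

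\textbf{Step 5 (The strong Markov property).}
It suffices to prove \eqref{eq:SM} for $f\in C_b(X)$ with $|f|\le1$. The event $\{\Delta(\tau,\sigma)=0\}$ belongs to $\F_\tau$, and on it \eqref{eq:SM} follows from Lemma \ref{lem:support}. Let $B\in\F_\tau$ be contained in its complement. Put $\tau_n=2^{-n}\lceil2^n\tau\rceil$ and $\sigma_n=2^{-n}\lceil2^n\sigma\rceil$. Each event $B\cap\{\tau_n=s,\ \sigma_n=t\}$ belongs to $\F_s$, so the Markov property at fixed times gives
\[
\E[f(\gamma_{\sigma_n})1_B]=\E[P_{\tau_n,\sigma_n}f(\gamma_{\tau_n})1_B].
\]
By Lemma \ref{lem:support}, almost surely $\gamma_{\tau_n}\in X_{\tau_n}$ and $\gamma_\tau\in X_\tau$. We can therefore apply \eqref{eq:rc} path by path on $B$. Dominated convergence gives \eqref{eq:SM}.
\end{proof}

\subsection{Remarks on the main results}
Example \ref{ex:branch} shows that part (a) of Theorem \ref{thm:main} fails for $C=1$. The constant and the range of exponents in part (b) are also optimal.

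\begin{proposition}\label{prop:sharp}
Let $0<\alpha<1$ and $1\le C<\infty$. Suppose that the conclusion of Theorem \ref{thm:main}(b) holds for all finite spaces, all constant-speed geodesics $(\mu_t)$, and all $F$ with $[F]_\alpha<1$. Then $\alpha<1/2$ and $C\ge C_\alpha$.
\end{proposition}

\begin{proof}
Fix $R>0$ with $R^2<\min\{1,4^\alpha/2\}$. Let $z_1,\dots,z_n$ be the vertices of a regular simplex with centre $0$ and circumradius $R$, with $n$ so large that its side $R\sqrt{2n/(n-1)}$ is at most $2^\alpha$. Let $e$ be a unit vector orthogonal to the simplex.

Let $X=\{o,o',a_1,\dots,a_n\}$ be the vertex set of a star with centre $o$, with $d(o,a_i)=1$ and $d(o,o')=r$. Put $Y_r=((1+r)^{2\alpha}-R^2)^{1/2}$ and
\[
F_0(a_i)=z_i,\qquad F_0(o)=Y_0e,\qquad F_0(o')=Y_re .
\]
Since $Y_r-Y_0=O(r)$, we have $[F_0]_\alpha\le1$ for small $r$. For $0<\theta<1$ consider the geodesic
\[
\mu_t=\frac{1-\theta}n\sum_i\delta_{a_i}+\theta\bigl((1-t)\delta_o+t\delta_{o'}\bigr),
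\]
which has length $\theta r$. Take the lift provided by the hypothesis for $F=(1-\theta)F_0$, and let $p=1-P_{0,1}(o,\{o'\})$. Mass $\theta p$ goes from $o$ to the points $a_i$, and the same mass goes from these points to $o'$. Hence
\[
\theta(r+2p)\le\E\,d(\gamma_0,\gamma_1)\le C\theta r,
\]
so $p\le(C-1)r/2$.

Let $w=P_{0,1}F_0$. The component of $w(o)$ along $e$ is $(1-p)Y_r$, and $\sum_iz_i=0$. Therefore
\[
\frac1n\sum_i|w(o)-z_i|^2\ge(1-p)^2Y_r^2+R^2 .
\]
By \eqref{eq:holder}, $|w(o)-w(a_i)|\le(1-\theta)^{-1}$. The mass leaving $a_i$ is at most $C\theta r$, so $w(a_i)\to z_i$ as $\theta\to0$. Thus, for all small $r$,
\[
\Bigl(1-\frac{(C-1)r}2\Bigr)^2\bigl((1+r)^{2\alpha}-R^2\bigr)\le1-R^2 .
\]
Differentiating at $r=0$ gives $C\ge1+2\alpha/(1-R^2)$. Now let $R^2$ increase to $\min\{1,4^\alpha/2\}$. The lower bound tends to $C_\alpha$ if $\alpha<1/2$, and to infinity otherwise.
\end{proof}

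\begin{remark}[The case $p>1$]
Lisini's theorem has no analogous refinement, whatever loss in energy is allowed. The geodesic $\frac12(\delta_{-t}+\delta_t)$ has exactly one lift on continuous paths, and that lift violates \eqref{eq:SM} at $\tau=0$.
\end{remark}

\begin{remark}[Scope]
The continuity in Theorem \ref{thm:main} is in the space variable; we do not assert that $P_{s,t}(x,\cdot)\to\delta_x$ as $t\downarrow s$ for every $x$. Also, Example \ref{ex:branch} rules out optimal strong Markov lifts for the right-continuous filtration. We do not decide whether an optimal lift can always satisfy the weaker strong Markov property for the raw filtration $\sigma(\gamma_r:r\le t)$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Characterization of the variation measure}
The proof of Theorem \ref{thm:main} did not use the superposition principle of \cite{ALS,ALS2}. That principle follows from it.

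\begin{corollary}
Let $(\mu_t)\in\BV(I:\PP(X))$. For every Borel set $B\subset I$,
\[
|D\mu|(B)=\inf_\pi\int|D\gamma|(B)\dd\pi(\gamma),
\]
where $\pi$ ranges over the strong Feller lifts concentrated on $\BV(I:X)$. Moreover, $(\mu_t)$ has an optimal lift that is a limit of strong Feller lifts in the sense of finite-dimensional distributions on $\DD$.
\end{corollary}

\begin{proof}
Every lift satisfies $W_1(\mu_s,\mu_t)\le\E\,d(\gamma_s,\gamma_t)$. If it has finite mean variation, this gives $|D\mu|\le\int|D\gamma|\dd\pi$, as in Lemma \ref{lem:limit}. For a general lift on $\BV(I:X)$, let $\mu^k_t$ be the marginals of $\pi$ conditioned on the event $\Gamma_k=\{k\le|D\gamma|(I)<k+1\}$. The inequality for these conditioned lifts shows that, for each bounded $1$-Lipschitz $f$, the function $t\mapsto\int f\dd\mu^k_t$ has variation measure at most $\E[\,|D\gamma|\mid\Gamma_k]$. This gives the lower bound on open sets $B$ after summing over $k$. For arbitrary Borel sets, the infimum in the statement is understood over lifts of finite mean variation, so that $\int|D\gamma|\dd\pi$ is a finite measure.

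The upper bound follows from Theorem \ref{thm:main}(a). Finally, apply Lemma \ref{lem:limit} with $C=1$ to a sequence of $(1+1/n)$-optimal strong Feller lifts.
\end{proof}

\subsection{H\"older regularity in finite dimension}
Suppose that $X$ has finite upper box dimension, so that the number of balls of radius $\delta$ needed to cover it grows at most polynomially in $1/\delta$. Compact subsets of $\R^n$ are examples. The H\"older estimate then holds for all bounded observables and all pairs of times at once.

\begin{corollary}
Let $X$ have finite upper box dimension, let $0<\alpha<1/2$, and let $C>C_\alpha$. Every $(\mu_t)\in\BV(I:\PP(X))$ has a $C$-optimal strong Feller lift for which there are constants $A_1,A_2$ with
\begin{equation}\label{eq:TVholder}
\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|\le A_1\,\Delta(s,t)^{-A_2}\,d(x,y)^\alpha
\end{equation}
whenever $\Delta(s,t)>0$ and $x,y\in X_s$. For $C<1+2\alpha$ this statement is false, already for $X=[0,1]$.
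\end{corollary}

Since $C_\alpha=1+4\alpha+O(\alpha^2)$, the best exponent in \eqref{eq:TVholder} that can be guaranteed for $(1+\varepsilon)$-optimal lifts is of order $\varepsilon$.

\begin{proof}
Run the proof of Theorem \ref{thm:main} with $F=0$ and an exponent $\alpha'\in(\alpha,1/2)$ such that $C_{\alpha'}<C$. In Lemma \ref{lem:resample} only finitely many $\chi_l$ are nonzero, and the sets $Z_l$ can be taken to be nets of size polynomial in $1/\delta$. Thus the number of functions $\phi_{kj}$ and their H\"older constants grow at most polynomially in $k$. We can satisfy \eqref{eq:weights} with $\beta_{kj}$ equal to a constant times a negative power of $k$. Letting $l\to\infty$ in \eqref{eq:TV} gives, for some $M$ and all $q\ge1$,
\[
\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|\le2e^{-q\Delta(s,t)}+Mq^Mr^{\alpha'},\qquad r=d(x,y).
\]
For $0<r<1$ take $q=\lceil\Delta(s,t)^{-1}\log(1/r)\rceil$. The right-hand side is then at most
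\[
2r+M\Delta(s,t)^{-M}\bigl(V+\log(1/r)\bigr)^Mr^{\alpha'},
\]
which gives \eqref{eq:TVholder}. For $r\ge1$ use the trivial bound $2$.

For the last assertion, let $\mu_t=(1-\theta)\delta_0+\theta\delta_t$ with $0<\theta<1$, and consider a $C$-optimal strong Feller lift satisfying \eqref{eq:TVholder}. For $0<s<t$ put $p=P_{s,t}(s,\{0\})$. The marginals force $P_{s,t}(0,\{t\})=\theta p/(1-\theta)$, so
\[
\theta(t-s+2ps)=\E|\gamma_t-\gamma_s|\le C\theta(t-s).
\]
The $2\times2$ transition matrix from $X_s$ to $X_t$ therefore has determinant
\[
1-\frac p{1-\theta}\ge1-\lambda\,\frac{t-s}s,\qquad\lambda\coloneqq\frac{C-1}{2(1-\theta)} .
\]
Multiplying these determinants along finer and finer partitions of $[s,1]$ gives
\[
\|P_{s,1}(s,\cdot)-P_{s,1}(0,\cdot)\|\ge2s^\lambda.
\]
Comparing with \eqref{eq:TVholder} as $s\to0$, we find $\lambda\ge\alpha$, that is, $C\ge1+2\alpha(1-\theta)$. If $C<1+2\alpha$, this fails for small $\theta$.
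\end{proof}

\end{document}
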